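\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\CC{{\mathbb{C}}}
\def\R{{\mathbb{R}}}
\def\PP{{\mathbb{P}}}
\def\A{{\mathcal{A}}}
\def\B{{\mathcal{B}}}
\def\C{{\mathcal{C}}}
\def\D{{\mathcal{D}}}
\def\E{{\mathcal{E}}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\gr}{gr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{The Solomon--Terao polynomial and a converse of Terao's factorization theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

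\begin{document}
\maketitle

\begin{abstract}
We filter the cohomology of the complement of a complex hyperplane arrangement $\A$ by the vanishing of exponential moments. This gives a two-variable refinement $\Phi(\A;x,t)$ of the Poincar\'e polynomial. We prove that $\Phi$ equals the Solomon--Terao polynomial if and only if $\A$ is tame. For tame arrangements this answers the question of Abe, Maeno, Murai and Numata on the topological meaning of that polynomial, and the proof shows that its coefficients are nonnegative. With no tameness assumption, we prove that $\A$ is free if and only if $\Phi$ factors in the way prescribed by the exponents. Thus Terao's factorization theorem becomes an equivalence once the filtration is taken into account.
\end{abstract}

\section{Introduction}

Our goal is to construct a filtration, the \textbf{moment filtration}, on the cohomology of the complement of a hyperplane arrangement, and to show that it controls the logarithmic derivation modules. The filtration is defined by elementary integrals and makes no reference to derivations.

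It has two applications. The first concerns the Solomon--Terao polynomial. One specialization of this polynomial belongs to the Orlik--Solomon algebra and another to the Solomon--Terao algebra of \cite{AMMN}. For tame arrangements we recover the whole polynomial from the filtered Orlik--Solomon algebra. The second application is a necessary and sufficient condition for the freeness of an arbitrary complex arrangement. Both are stated in \S1.1. In \S1.2 we describe the filtration through chambers and compare the results with earlier work.

\subsection{The moment filtration and main results}

Let $V=\CC^\ell$ and $S=\CC[x_1,\ldots,x_\ell]$. Let $\A$ be an arrangement of $n$ linear hyperplanes $H=\ker\alpha_H$ in $V$. We always assume that $\A$ is essential, which is no loss for questions of freeness or tameness. Write $L_k(\A)$ for the set of flats of codimension $k$ and $M(\A)$ for the complement. Its Poincar\'e polynomial is $\pi(\A;t)=\sum_k b_kt^k$.

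Let $\iota_f$ denote contraction of polyvector fields with $df$. The logarithmic modules, graded by polynomial degree, are
$$
D^p(\A)=\{\theta\in S\otimes\textstyle\bigwedge^pV\mid \iota_{\alpha_H}\theta \mbox{ is divisible by }\alpha_H\mbox{ for all }H\in\A\}.
$$
The arrangement is \textbf{free} with exponents $(d_1,\ldots,d_\ell)$ if $D^1(\A)\simeq\bigoplus_i S(-d_i)$. It is \textbf{tame} if $\pd D^p(\A)\le\ell-p$ for all $p$. Free arrangements and arrangements with $\ell\le3$ are tame. The \textbf{Solomon--Terao polynomial} is
\begin{equation}\label{Psi}
\Psi(\A;x,t)=\sum_{p=0}^\ell \Hilb(D^p(\A);x)\,t^{\ell-p}(1-x-t)^p .
\end{equation}
We write $[d]=1+x+\cdots+x^{d-1}$.

\begin{theorem}[\cite{ST}, \cite{T}]\label{classical}
The series $\Psi(\A;x,t)$ is a polynomial, and $\Psi(\A;1,t)=\pi(\A;t)$. If $\A$ is free with exponents $(d_1,\ldots,d_\ell)$, then $\Psi=\prod_i(t[d_i]+x^{d_i})$ and $\pi=\prod_i(1+d_it)$.
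\end{theorem}

The last equality is Terao's factorization theorem. Its converse already fails for $\ell=3$.

Let $\eta$ be a quadratic form which is nondegenerate on every flat. Abe, Maeno, Murai and Numata introduced the Solomon--Terao algebra
$$
ST(\A,\eta)=S/\{\theta(\eta)\mid\theta\in D^1(\A)\},
$$
whose Hilbert series is $\Psi(\A;x,1)$ when $\A$ is tame \cite[Theorem 1.8]{AMMN}. As their main open problem they asked for a topological meaning of $\Psi$ and of this Hilbert series \cite[Question 5.1]{AMMN}. They also proposed that freeness should be detected by the factorization, or by the symmetry, of the Hilbert series \cite[Conjecture 3.5]{AMMN}.

We now define the filtration. Put $Y_k=\{x_{k+1}=\cdots=x_\ell=0\}$. We call the coordinates \textbf{generic} if $X\cap Y_k=0$ for all $k$ and all $X\in L_k(\A)$, and we fix any generic coordinates. Let
$$
F_k=\{x_{k+1}=1,\ x_{k+2}=\cdots=x_\ell=0\}\quad(k<\ell),\qquad F_\ell=V .
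$$
Thus $x_1,\ldots,x_k$ are coordinates on the affine space $F_k$.

Let $H_1,\ldots,H_k\in\A$ be independent, with intersection $X$. Then $X\cap F_k$ is a point $p_X$. By genericity, the line $Y_k\cap\bigcap_{j\ne i}H_j$ contains a unique vector $v_i$ with $x_k(v_i)=1$. Consider the orthant
$$
\Gamma(H_1,\ldots,H_k)=p_X+\R_{\ge0}v_1+\cdots+\R_{\ge0}v_k\subset F_k,
$$
oriented by $v_1,\ldots,v_k$. Let $e_H\in H^1(M(\A),\CC)$ be the class of $d\alpha_H/\alpha_H$.

\begin{prop}\label{pairing}
For $1\le k\le\ell$, the formula
$$
\langle e_{H_1}\cdots e_{H_k},f\rangle=\int_{\Gamma(H_1,\ldots,H_k)}f\,e^{-x_k}\,dx_1\wedge\cdots\wedge dx_k
$$
defines a bilinear map $H^k(M(\A),\CC)\times\CC[x_1,\ldots,x_k]\to\CC$. A class which pairs to zero with every polynomial is zero.
\end{prop}

\begin{define}
The \textbf{moment filtration} of $H^k=H^k(M(\A),\CC)$ is
$$
N^jH^k=\{\omega\in H^k\mid\langle\omega,f\rangle=0\mbox{ whenever }\deg f<j\}.
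$$
With $\gr^jH^k=N^jH^k/N^{j+1}H^k$, put $h_k(\A;x)=\sum_j(\dim\gr^jH^k)x^j$. The \textbf{filtered Poincar\'e polynomial} of $\A$ is
$$
\Phi(\A;x,t)=1+(x+t-1)\sum_{k=1}^\ell h_k(\A;x)\,t^{k-1}.
$$
\end{define}

By Proposition \ref{pairing} we have $h_k(\A;1)=b_k$, so $\Phi(\A;1,t)=\pi(\A;t)$. Here is the first main result.

\begin{theorem}[Tameness]\label{tame}
We have $\Psi(\A;x,t)=\Phi(\A;x,t)$ if and only if $\A$ is tame.
\end{theorem}

\begin{cor}\label{positive}
Let $\A$ be tame.
\begin{itemize}
\item[(1)] For $j\ge1$ we have $\dim ST(\A,\eta)_j=\sum_{k=1}^\ell\dim\gr^{j-1}H^k(M(\A),\CC)$.
\item[(2)] All coefficients of $\Psi(\A;x,t)$ are nonnegative.
\end{itemize}
\end{cor}

The second main result does not assume tameness. Let
$$
s_k(\A)=\sum_j j\dim\gr^jH^k,\qquad m_k(\A)=\frac{(n-k)b_k+(k-1)b_{k+1}}{2}.
$$
The number $m_k(\A)$ depends only on the Betti numbers.

\begin{theorem}[Freeness]\label{free}
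For every $\A$, the following are equivalent.
\begin{itemize}
\item[(1)] $\A$ is free.
\item[(2)] $\Phi(\A;x,t)=\prod_{i=1}^\ell(t[d_i]+x^{d_i})$ for some positive integers $d_i$.
\item[(3)] $x^n\Phi(\A;1/x,t)=\Phi(\A;x,1-x+xt)$.
\item[(4)] $s_k(\A)=m_k(\A)$ for $2\le k\le\ell-1$.
\end{itemize}
In this case the $d_i$ are the exponents. If $\A$ is not free, then $s_k(\A)>m_k(\A)$ for the smallest $k$ at which (4) fails.
\end{theorem}

At $t=1$, condition (2) becomes $\Phi(\A;x,1)=\prod_i[d_i+1]$, and condition (3) says that $\Phi(\A;x,1)$ is palindromic. So Theorem \ref{free} is a two-variable, cohomological counterpart of \cite[Conjecture 3.5]{AMMN}, valid for all complex arrangements.

\subsection{Geometry of the moment filtration}

Suppose that $\A$ and the coordinates are real. By Zaslavsky's formula, applied to $F_k$ and to a slice $x_k=c\ll0$, there are exactly $b_k$ chambers $C$ of the real section $\A\cap F_k$ on which $x_k$ is bounded below. Each orthant $\Gamma$ is a union of closures of such chambers. By Proposition \ref{pairing}, the orthants and these chambers therefore span the same space of functionals. Hence $\dim H^k/N^{j+1}H^k$ is the rank of the matrix
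$$
\Big(\int_C x_1^{a_1}\cdots x_k^{a_k}\,e^{-x_k}\,dx\Big)_{C,\ a_1+\cdots+a_k\le j}.
$$
Theorem \ref{free} says that these ranks decide freeness.

For an essential ideal arrangement $\A_I$ in a root system, the Solomon--Terao algebra of the invariant quadratic form is the cohomology ring of a regular nilpotent Hessenberg variety \cite{AHMMS}. Corollary \ref{positive} then reads the Betti numbers of that variety, and in particular those of the flag variety, from the filtered cohomology of $M(\A_I)$.

Some structure beyond the cohomology ring is needed in Theorem \ref{tame}. Ziegler's arrangements of nine lines \cite{Z} have isomorphic intersection lattices but different Hilbert series of $D^1$, hence different $\Psi$.

Let us indicate the closest earlier work. The freeness criteria of Yoshinaga \cite{Y1} and Abe--Yoshinaga \cite{AY} also compare algebraic data with Betti numbers, but they require the freeness of a restricted multiarrangement. Abe \cite{A1,A2} developed the theory of tame arrangements and determined the degree of $\Psi(\A;x,1)$ for them. Cai, Chen, Zeng and Zhang \cite{CCZZ} determined the top degree of $ST(\A,\eta)$ in general, and characterized tameness by the acyclicity of the Solomon--Terao complex.

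Several ingredients of our proofs come from elsewhere. The passage between cohomology classes, cones and Laplace transforms is in the spirit of \cite{VG} and \cite{BV}. The sorting of chambers by a generic flag appears in \cite{Y2}. The use of tameness for acyclicity goes back to \cite{OT2}, and our ideals $I_k$ are modelled on the annihilator ideals of \cite{HRT}. Lengths of $\Ext$ modules were used in \cite{DS} to correct the Chern class formula of \cite{MS}. Lemma \ref{section} below is an analogue of Castelnuovo's comparison of a curve with its hyperplane section.

\medskip
In \S2 we collect standard facts. Proposition \ref{pairing}, Theorem \ref{tame} and Corollary \ref{positive} are proved in \S3, and Theorem \ref{free} in \S4. In \S5 we state what remains open.

\section{Preliminaries}

We refer to \cite{OT} and \cite{ST} for arrangements and to \cite{BH} for commutative algebra. For a flat $X$, let $\A_X$ be the set of hyperplanes containing $X$, and let $\bar\A_X$ be the induced essential arrangement in $V/X$.

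By the Orlik--Solomon theorem, $H^k(M(\A),\CC)$ is spanned by the alternating symbols $e_{H_1}\cdots e_{H_k}$. The relations are that dependent symbols vanish, and that
$$
\partial(e_{H_0}\cdots e_{H_k}):=\sum_{i=0}^k(-1)^ie_{H_0}\cdots\widehat{e_{H_i}}\cdots e_{H_k}=0
$$
whenever $H_0,\ldots,H_k$ are dependent. This space is the direct sum of the top cohomology groups of the $M(\bar\A_X)$ for $X\in L_k(\A)$. The derivation $\partial$ is injective on the top cohomology of a nonempty arrangement, since there $0=\partial(e_H\omega)=\omega-e_H\partial\omega$.

The modules $D^p(\A)$ are reflexive, and they are closed under wedge products and contractions. We have $D^\ell(\A)\simeq S(-n)$, and the wedge product gives
\begin{equation}\label{dual}
\Hom(D^p(\A),S)\simeq D^{\ell-p}(\A)(n).
\end{equation}
Indeed, both sides are reflexive and the map is bijective in codimension one. If $\A$ is free, then $D^p(\A)=\bigwedge^pD^1(\A)$.

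If $X$ is the smallest flat containing a point $z$, then $D^p(\A)$ and $D^p(\A_X)$ agree near $z$. A splitting $V=V/X\times X$ gives
\begin{equation}\label{product}
D^*(\A_X)=D^*(\bar\A_X)\otimes_\CC\big(\CC[X]\otimes\textstyle\bigwedge^*X\big).
\end{equation}
Fix $H\in\A$ and let $E^p(\A)$ be the kernel of $\iota_{\alpha_H}$ on $D^p(\A)$. The derivation $\alpha_H^{-1}\iota_{\alpha_H}$ of $D^*(\A)$ sends the Euler field $\theta_E$ to $1$. Hence
\begin{equation}\label{euler}
D^p(\A)=E^p(\A)\oplus\theta_E\wedge E^{p-1}(\A)\simeq E^p(\A)\oplus E^{p-1}(\A)(-1).
\end{equation}

Let $\D^p(\A)$ be the sheaf on $\PP(V)$ associated with $D^p(\A)$. We write $H^j_*$ for the sum of the $j$-th cohomology groups of all twists. For $\ell\ge3$, reflexivity implies that $H^0_*(\D^p(\A))=D^p(\A)$ and that $H^1_*(\D^p(\A))$ has finite length. For $j\ge1$, the module $H^j_*(\D^p(\A))$ is, up to shift, the graded dual of $\Ext^{\ell-1-j}(D^p(\A),S)$. Therefore
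\begin{equation}\label{tamecoh}
\A\mbox{ is tame}\iff H^j_*(\D^p(\A))=0\mbox{ for all }p\mbox{ and }1\le j\le p-2 .
\end{equation}

\begin{lemma}\label{acyclic}
Let $0\to C_k\to\cdots\to C_0\to0$ be a complex of finitely generated graded $S$-modules with $\pd C_p\le k-p$. Suppose that its homology is supported in codimension at least $k$. Then $H_p=0$ for $p>0$, and $\pd H_0\le k$.
\end{lemma}

\begin{proof}
By iterated mapping cones, the complex is quasi-isomorphic to a complex of free modules in degrees $0,\ldots,k$. If the higher homology were nonzero, we could localize at a minimal prime of its support. The local ring has depth at least $k$, which contradicts the acyclicity lemma of \cite{PS}.
\end{proof}

By (\ref{Psi}) we have $\Psi(\A;x,1-x)=1$. So for every $\A$ there are polynomials $\psi_k$ with
$$
\Psi(\A;x,t)=1+(x+t-1)\sum_{k=1}^\ell\psi_k(\A;x)\,t^{k-1}.
$$
Theorem \ref{classical} gives $\psi_k(\A;1)=b_k$. We put $\sigma_k(\A)=\frac{d\psi_k}{dx}(\A;1)$. This is the algebraic counterpart of $s_k(\A)=\frac{dh_k}{dx}(\A;1)$.

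For $2\le r\le\ell$, let $\A^{(r)}=\{H\cap Y_r\mid H\in\A\}$. This is an essential arrangement of $n$ hyperplanes in $Y_r$, for which $x_1,\ldots,x_r$ are generic. Its flats of codimension $k<r$ are the $X\cap Y_r$ with $X\in L_k(\A)$, and they have the same localizations $\bar\A_X$. For $k<r$ the group $H^k$, the space $F_k$ and the orthants are the same for $\A^{(r)}$ as for $\A$. Hence
\begin{equation}\label{same}
b_k(\A^{(r)})=b_k(\A),\qquad h_k(\A^{(r)};x)=h_k(\A;x)\qquad(k<r).
\end{equation}

\section{Proof of Proposition \ref{pairing} and Theorem \ref{tame}}

\begin{proof}[Proof of Proposition \ref{pairing}]
Let $I=(H_1,\ldots,H_k)$ be independent with intersection $X$. Let $\xi$ be a linear form in $x_1,\ldots,x_k$ which is close to $x_k$. Then
\begin{equation}\label{laplace}
\int_{\Gamma(I)}e^{-\xi}\,dx_1\wedge\cdots\wedge dx_k=e^{-\xi(p_X)}\varphi_I(\xi),\qquad
\varphi_I(\xi)=\frac{\det(v_1,\ldots,v_k)}{\xi(v_1)\cdots\xi(v_k)}.
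\end{equation}
Up to sign, the moments of $\Gamma(I)$ are the derivatives of (\ref{laplace}) at $\xi=x_k$. The rational function $\varphi_I$ is alternating in $I$ and does not change if the $v_i$ are rescaled. If $\alpha_i=\alpha_{H_i}|_{Y_k}$ and $\xi=\sum c_i\alpha_i$, then
$$
\varphi_I=\frac{1}{\det(\alpha_1,\ldots,\alpha_k)\,c_1\cdots c_k}.
$$
Put $\varphi_I=0$ for dependent $I$.

We check the Orlik--Solomon relations. Let $J=(H_0,\ldots,H_k)$ have rank $k$, and put $r_i=(-1)^i\det(\alpha_0,\ldots,\widehat{\alpha_i},\ldots,\alpha_k)$. Then $\sum r_i\alpha_i=0$, and at least two $r_i$ are nonzero. Write $\xi=\sum u_j\alpha_j$ with general $u_j$. If $r_i\ne0$, then
$$
(-1)^i\varphi_{J\setminus H_i}=\frac1{r_i\prod_{j\ne i}(u_j-u_ir_j/r_i)}
=-\mathop{\rm Res}_{w=u_i/r_i}\frac{dw}{\prod_j(u_j-wr_j)} .
$$
The form on the right has no pole at infinity, so these terms sum to zero. Thus the pairing is well defined.

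The same formula defines a linear map $\omega\mapsto\varphi_\omega$ on the top cohomology of any essential arrangement in a $k$-dimensional space with a volume form. We claim that this map is injective. We use induction on $k$, the case $k=0$ being trivial. Let $L=\CC v$ be a one-dimensional flat. By (\ref{laplace}), the restriction of $\xi(v)\varphi_\omega$ to $\{\xi(v)=0\}$ is the function attached to the $L$-component of $\partial\omega$. Here the quotient by $L$ carries the volume form $\det(v,\ldots)$. So $\varphi_\omega=0$ implies $\partial\omega=0$, and hence $\omega=0$.

Finally, suppose that $\omega=\sum_{X\in L_k}\omega_X$ pairs to zero with all polynomials. Then $\sum_Xe^{-\xi(p_X)}\varphi_{\omega_X}(\xi)$ vanishes near $\xi=x_k$. The points $p_X$ are distinct, because for $k<\ell$ a flat of codimension greater than $k$ meets $Y_{k+1}$ only in $0$. Exponentials of distinct linear functions are linearly independent over the rational functions. Hence every $\varphi_{\omega_X}$ vanishes, and $\omega=0$.
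\end{proof}

Next we decompose $\Psi$ along the flag. For $0\le k\le\ell$, let
$$
D^p_{(k)}=D^p(\A)\cap\big(S\otimes\textstyle\bigwedge^pY_k\big).
$$
For $1\le k\le\ell$, define the ideal $I_k=\{\theta(x_k)\mid\theta\in D^1_{(k)}\}$, and let $\bar I_k$ be its image in $\CC[Y_k]$.

\begin{prop}\label{CM}
Let $\A$ be tame. Then $I_1\subset\cdots\subset I_\ell$, the ring $S/I_k$ is Cohen--Macaulay of dimension $\ell-k$, and
$$
\psi_k(\A;x)=(1-x)^{\ell-k}\Hilb(S/I_k;x)=\Hilb(\CC[Y_k]/\bar I_k;x).
$$
\end{prop}

\begin{proof}
Consider the complex $(D^*_{(k)},\iota_{x_k})$. Its module of cycles in degree $p$ is $D^p_{(k-1)}$, and its zeroth homology is $S/I_k$. Wedge product with $\theta\in D^1_{(k)}$ is a null-homotopy of multiplication by $\theta(x_k)$. So $I_k$ annihilates all the homology.

Let $z$ be a point whose smallest flat $X$ has codimension less than $k$. By genericity there is $v\in X\cap Y_k$ with $x_k(v)\ne0$. The field $\theta=(\prod_{H\not\ni z}\alpha_H)\partial_v$ lies in $D^1_{(k)}$, and $\theta(x_k)$ does not vanish at $z$. Hence the zero set of $I_k$ lies in the union of the flats of codimension $k$. This union meets $Y_k$ only in $0$.

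We show by descending induction on $k$ that $\pd D^p_{(k)}\le k-p$ for $0\le p\le k$. For $k=\ell$ this is tameness. Assume it for $k$. By Lemma \ref{acyclic}, the complex is exact in positive degrees and $\pd S/I_k\le k$. For $1\le p\le k-1$, the exact sequence
$$
0\to D^k_{(k)}\to\cdots\to D^{p+1}_{(k)}\to D^p_{(k-1)}\to0
$$
gives $\pd D^p_{(k-1)}\le k-1-p$. The case $p=0$ is trivial, so the induction is complete.

Thus, for every $k$, the quotient $D^p_{(k)}/D^p_{(k-1)}$ is isomorphic to $D^{p-1}_{(k-1)}$ if $p\ge2$, and to $I_k$ if $p=1$. Put $G_k=\sum_p\Hilb(D^p_{(k)};x)\,t^{k-p}(1-x-t)^p$. Then
$$
G_k=(1-x)G_{k-1}+(x+t-1)\,t^{k-1}\Hilb(S/I_k;x).
$$
Since $G_0=(1-x)^{-\ell}$ and $G_\ell=\Psi$, the first formula for $\psi_k$ follows. In particular $I_k\neq S$, because $\psi_k(1)=b_k>0$. As $\pd S/I_k\le k\le\codim I_k$, the ring $S/I_k$ is Cohen--Macaulay of dimension $\ell-k$. The system of parameters $x_{k+1},\ldots,x_\ell$ is then a regular sequence, which gives the second formula.

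Finally, let $k<\ell$ and $\theta\in D^1_{(k)}$. By exactness, $\theta=\iota_{x_{k+1}}\zeta$ for some $\zeta\in D^2_{(k+1)}$. Then $\theta(x_k)=-(\iota_{x_k}\zeta)(x_{k+1})\in I_{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tame}, the ``if'' part]
Let $U_k$ be the space of polynomials on $F_k$ which pair to zero with all of $H^k$. Then $\gr^jH^k$ is dual to the space of forms of degree $j$ in $x_1,\ldots,x_k$ modulo the leading forms of elements of $U_k$.

Let $\theta\in D^1_{(k)}$ be homogeneous of degree $d$. It restricts to a vector field on $F_k$ which is tangent to every $H\cap F_k$. Each facet of an orthant $\Gamma$ lies in such a hyperplane, so Stokes' formula gives
$$
\int_\Gamma\big(\theta(x_k)-\mathop{\rm div}\theta\big)\,e^{-x_k}\,dx_1\wedge\cdots\wedge dx_k=0 .
$$
Thus $(\theta(x_k)-\mathop{\rm div}\theta)|_{F_k}$ belongs to $U_k$. It has degree at most $d$, and its part of degree $d$ is $\theta(x_k)|_{Y_k}$. So the graded dual of $\gr H^k$ is a quotient of $\CC[Y_k]/\bar I_k$.

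If $\A$ is tame, Proposition \ref{CM} now gives $h_k\le\psi_k$ coefficientwise. Both polynomials take the value $b_k$ at $x=1$. Hence $h_k=\psi_k$ for all $k$, and $\Phi=\Psi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{positive}]
For (1), put $t=1$ and use \cite[Theorem 1.8]{AMMN}. For (2), put $I_0=0$ and $I_{\ell+1}=S$. By Proposition \ref{CM}, the coefficient of $t^k$ in $\Psi$ is $(1-x)^{\ell-k}\Hilb(I_{k+1}/I_k;x)$. The depth lemma, applied to
$$
0\to I_{k+1}/I_k\to S/I_k\to S/I_{k+1}\to0,
$$
shows that $I_{k+1}/I_k$ is Cohen--Macaulay of dimension $\ell-k$. So this coefficient is the Hilbert series of an Artinian reduction of $I_{k+1}/I_k$.
\end{proof}

For the converse in Theorem \ref{tame}, and for Theorem \ref{free}, we must decide when tameness passes from a generic section to the whole arrangement. The next lemma shows that there is a single obstruction, and that it has a sign.

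\begin{lemma}\label{section}
Let $4\le r\le\ell$, and put $\B=\A^{(r)}$ and $\B'=\A^{(r-1)}$.
\begin{itemize}
\item[(1)] $\sigma_k(\B')=\sigma_k(\B)$ for $k\le r-3$.
\item[(2)] If $\B'$ is tame, then $\sigma_{r-2}(\B')\ge\sigma_{r-2}(\B)$, with equality if and only if $\B$ is tame.
\item[(3)] If $\B'$ is tame, then $\bar\A_X$ is tame for all $X\in L_{r-1}(\A)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $Y=Y_{r-1}$ and $u=x_r$. There are exact sequences of sheaves
\begin{gather}
0\to\D^p(\B)(-1)\xrightarrow{\ u\ }\D^p(\B)\to\D^p(\B)|_{\PP(Y)}\to0,\label{seq1}\\
0\to\D^p(\B')\to\D^p(\B)|_{\PP(Y)}\xrightarrow{\ \iota_u\ }\D^{p-1}(\B')\to0.\label{seq2}
\end{gather}
To check (\ref{seq2}), let $0\ne z\in Y$. By genericity, the smallest flat of $\B$ through $z$ contains a vector $v$ with $u(v)=1$. Near $z$, the arrangement $\B$ is the product of $\B'$ with the line $\CC v$. So (\ref{seq2}) is locally split exact by (\ref{product}).

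By these sequences and Serre vanishing, the series
$$
\kappa_p(x)=\Hilb(D^p(\B');x)+\Hilb(D^{p-1}(\B');x)-(1-x)\Hilb(D^p(\B);x)
$$
is a polynomial. Also $\kappa_0=0$. Writing $1-x=t+(1-x-t)$, we obtain from (\ref{Psi})
$$
(1-x)\big(\Psi(\B')-\Psi(\B)\big)=\sum_{p=1}^r\kappa_p\,t^{r-p}(1-x-t)^p .
$$
Therefore
\begin{equation}\label{compare}
(1-x)\sum_k\big(\psi_k(\B')-\psi_k(\B)\big)t^{k-1}=-\sum_{p=1}^r\kappa_p\,t^{r-p}(1-x-t)^{p-1}.
\end{equation}
The coefficient of $t^{k-1}$ on the right is divisible by $(1-x)^{r-k}$. This proves (1).

Now let $\B'$ be tame. By (\ref{tamecoh}) and (\ref{seq2}),
$$
H^j_*(\D^p(\B)|_{\PP(Y)})=0\qquad(1\le j\le p-3).
$$
By (\ref{seq1}), multiplication by $u$ is injective on $H^j_*(\D^p(\B))$ for $2\le j\le p-2$. These modules vanish in high degrees, so they are zero. For $p\ge4$, multiplication by $u$ is surjective on $H^1_*(\D^p(\B))$. This module has finite length, so it is zero as well. Of the groups in (\ref{tamecoh}) for $\B$, only
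$$
W=H^1_*(\D^3(\B))
$$
can be nonzero, and it has finite length. Thus $\B$ is tame if and only if $W=0$.

For $p\ge3$ we have $H^1_*(\D^p(\B'))=0$, so (\ref{seq2}) is exact on $H^0_*$. Then (\ref{seq1}) shows that $\kappa_p$ is the Hilbert series of the kernel of $u$ on $H^1_*(\D^p(\B))(-1)$. Hence $\kappa_p=0$ for $p\ge4$. Moreover $\kappa_3(1)\ge0$, with equality if and only if $W=0$. Only terms with $p\ge3$ contribute to the coefficient of $t^{r-3}$ in (\ref{compare}). That coefficient gives
$$
\psi_{r-2}(\B')-\psi_{r-2}(\B)=(x-1)\kappa_3(x),
$$
and (2) follows.

We have also seen that $\Ext^i(D^p(\B),\CC[Y_r])$ has finite length for $i>r-p$. So $D^p(\B)$ has projective dimension at most $r-p$ at every nonzero point. Apply this at a point of the line $X\cap Y_r$, where $X\in L_{r-1}(\A)$. By (\ref{product}) we get $\pd D^{p-1}(\bar\A_X)\le(r-1)-(p-1)$ for $1\le p\le r$. This is (3).
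\end{proof}

\begin{proof}[Proof of Theorem \ref{tame}, continued]
Suppose that $\A$ is not tame. Let $r$ be minimal such that $\A^{(r)}$ is not tame. Then $r\ge4$. Put $k=r-2$. By (\ref{same}), the ``if'' part, and Lemma \ref{section},
$$
s_k(\A)=s_k(\A^{(r-1)})=\sigma_k(\A^{(r-1)})>\sigma_k(\A^{(r)})=\cdots=\sigma_k(\A^{(\ell)})=\sigma_k(\A).
$$
Hence $h_k\ne\psi_k$, and $\Phi\ne\Psi$.
\end{proof}

Corollary \ref{positive} (1) comes from a degeneration of algebras.

\begin{prop}
Let $\A$ be tame and $\eta_\varepsilon=\sum_k\varepsilon^{\ell-k}x_k^2$. The flat limit of $ST(\A,\eta_\varepsilon)$ as $\varepsilon\to0$ is $T=S/(x_1I_1+\cdots+x_\ell I_\ell)$. The quotient $(x_k,\ldots,x_\ell)T/(x_{k+1},\ldots,x_\ell)T$ is the graded dual of $\gr H^k$, with degrees raised by one.
\end{prop}

\begin{proof}
The functions $x_{c+1},\ldots,x_\ell$ are coordinates on each flat of codimension $c$. By the Cauchy--Binet formula, $\eta_\varepsilon$ is therefore nondegenerate on all flats for small $\varepsilon\ne0$. So the flat limit has Hilbert series $1+x\sum_kh_k$.

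For $\theta\in D^1_{(k)}$, the polynomial $\varepsilon^{k-\ell}\theta(\eta_\varepsilon)$ tends to $2x_k\theta(x_k)$. Hence the limit is a quotient of $T$. The $k$-th quotient in the statement is generated by $x_k$ and killed by $I_k+(x_{k+1},\ldots,x_\ell)$. So its Hilbert series is at most $xh_k$ coefficientwise. Equality must hold throughout.
\end{proof}

\section{Proof of Theorem \ref{free}}

Let $P$ be $\Phi$ or $\Psi$, and put
$$
R_P(x,t)=x^nP(1/x,t)-P(x,1-x+xt).
$$
Since $P(1,t)=\pi(t)$, we have
$$
\frac{\partial R_P}{\partial x}(1,t)=n\pi(t)-2\frac{\partial P}{\partial x}(1,t)-(t-1)\pi'(t).
$$
The coefficient of $t^k$ in $\frac{\partial\Phi}{\partial x}(1,t)$ is $b_{k+1}+s_k$, where $s_0=0$. The same holds for $\Psi$ with $\sigma_k$ in place of $s_k$. Hence
\begin{equation}\label{derivative}
\frac{\partial R_\Phi}{\partial x}(1,t)=2\sum_{k=1}^\ell(m_k-s_k)t^k,\qquad
\frac{\partial R_\Psi}{\partial x}(1,t)=2\sum_{k=1}^\ell(m_k-\sigma_k)t^k .
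\end{equation}

We compute $\sigma_k-m_k$ at the first rank where freeness can fail. Call an essential arrangement $\C$ \textbf{locally free} if $\bar\C_X$ is free for all flats $X\ne0$. If $\C$ is locally free of rank $k+1$, with coordinate ring $S_\C$, put
$$
\nu(\C)=\sum_{p=0}^k\sum_{i\ge1}(-1)^{k+p+i}\dim_\CC\Ext^i(E^p(\C),S_\C).
$$
These dimensions are finite by local freeness.

\begin{lemma}\label{local}
Let $1\le k<\ell$, and suppose that $\bar\A_X$ is free whenever $\codim X\le k$. Then
$$
2\big(\sigma_k(\A)-m_k(\A)\big)=\sum_{X\in L_{k+1}(\A)}\nu(\bar\A_X).
$$
\end{lemma}

\begin{proof}
Write $D^p=D^p(\A)$, and put $g_p(x)=\sum_{i\ge1}(-1)^i\Hilb(\Ext^i(D^p,S);x)$. Dualizing a free resolution of $D^p$ and using (\ref{dual}), we get
$$
\Hilb(D^p;1/x)=(-x)^\ell\big(x^{-n}\Hilb(D^{\ell-p};x)+g_p(x)\big).
$$
Substitution in (\ref{Psi}) gives
$$
R_\Psi(x,t)=x^n\sum_pg_p(x)\,(-xt)^{\ell-p}(1-x+xt)^p .
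$$
The coefficient of $t^k$ in $R_\Psi$ is therefore
$$
x^{n+k}(1-x)^{\ell-k}\sum_p(-1)^{\ell-p}\binom p{\ell-k}g_p(x).
$$
By hypothesis, the modules $\Ext^i(D^p,S)$ with $i\ge1$ are supported on the flats of codimension $k+1$. So the limit $\gamma_p=\lim_{x\to1}(1-x)^{\ell-k-1}g_p(x)$ exists, and (\ref{derivative}) yields
\begin{equation}\label{gamma}
2(\sigma_k-m_k)=\sum_p(-1)^{\ell-p}\binom p{\ell-k}\gamma_p .
\end{equation}

By the associativity formula for multiplicities, $\gamma_p$ is the alternating sum of the lengths of these $\Ext$ modules at the generic points of the flats $X\in L_{k+1}(\A)$. At such a point, (\ref{product}) and (\ref{euler}) identify $D^*$ with the tensor product of $E^*(\bar\A_X)$ and an exterior algebra on $\ell-k$ generators. Thus
$$
\sum_p\gamma_py^p=(1+y)^{\ell-k}\sum_{X\in L_{k+1}}\sum_p\sum_{i\ge1}(-1)^iy^p\dim_\CC\Ext^i(E^p(\bar\A_X),\CC[V/X]).
$$
The right side of (\ref{gamma}) is $(-1)^k$ times the coefficient of $(1+y)^{\ell-k}$ in the Taylor expansion of $\sum_p\gamma_py^p$ at $y=-1$. This equals $\sum_X\nu(\bar\A_X)$.
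\end{proof}

\begin{lemma}\label{sign}
Let $\C$ be tame and locally free of rank $k+1\ge3$. Then $\nu(\C)\ge0$, with equality if and only if $\C$ is free.
\end{lemma}

\begin{proof}
Put $a(i,p)=\dim_\CC\Ext^i(E^p(\C),S_\C)$ for $i\ge1$. Reflexivity gives $a(i,p)=0$ for $i\ge k$. By (\ref{euler}), $E^p(\C)$ is, up to shift, a summand of $D^{p+1}(\C)$. So tameness gives $a(i,p)=0$ for $i+p>k$.

The sheaf $\E$ associated with $E^1(\C)$ is a vector bundle of rank $k$ on $\PP^k$, and the sheaf associated with $E^p(\C)$ is $\bigwedge^p\E$. For $1\le i\le k-1$, local duality and Serre duality give
$$
a(i,p)=\dim H^{k-i}_*(\textstyle\bigwedge^p\E)=\dim H^i_*(\textstyle\bigwedge^{k-p}\E)=a(k-i,k-p).
$$
Hence $a(i,p)=0$ for $i+p<k$ as well. Every nonzero term of $\nu(\C)$ thus has a positive sign. They all vanish exactly when all the modules $E^p(\C)$ are free, that is, when $\C$ is free.
\end{proof}

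The obstruction to tameness in Lemma \ref{section} and the obstruction to freeness in Lemma \ref{sign} have the same sign. One numerical equality therefore removes both, and we can climb the flag one step at a time.

\begin{proof}[Proof of Theorem \ref{free}]
$(1)\Rightarrow(2)$. A free arrangement is tame, so Theorems \ref{classical} and \ref{tame} apply.

$(2)\Rightarrow(3)$. Putting $x=1$ gives $\pi(\A;t)=\prod_i(1+d_it)$, so $\sum_id_i=n$. Each factor $P_d=t[d]+x^d$ satisfies
$$
x^dP_d(1/x,t)=1+xt[d]=P_d(x,1-x+xt).
$$

$(3)\Rightarrow(4)$. This follows from (\ref{derivative}).

$(4)\Rightarrow(1)$. We may assume $\ell\ge3$. For $2\le k\le\ell-1$, consider the statement
\begin{center}
$(*_k)$\quad $\A^{(k+1)}$ is tame, and $\bar\A_X$ is free whenever $\codim X\le k$.
\end{center}
The statement $(*_2)$ holds for every arrangement. Assume $(*_k)$. By (\ref{same}) and Theorem \ref{tame},
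$$
s_k(\A)=s_k(\A^{(k+1)})=\sigma_k(\A^{(k+1)}).
$$

Suppose first that $k\le\ell-2$. Then $m_k(\A)=m_k(\A^{(k+2)})$ by (\ref{same}). Applying Lemma \ref{local} to $\A^{(k+2)}$, we obtain
$$
s_k(\A)-m_k(\A)=\Big(\sigma_k(\A^{(k+1)})-\sigma_k(\A^{(k+2)})\Big)+\frac12\sum_{X\in L_{k+1}(\A)}\nu(\bar\A_X).
$$
By Lemma \ref{section} (2), the first term is nonnegative, and it vanishes only if $\A^{(k+2)}$ is tame. Each $\bar\A_X$ in the sum is locally free by $(*_k)$ and tame by Lemma \ref{section} (3). By Lemma \ref{sign}, its term is nonnegative, and it vanishes only if $\bar\A_X$ is free. Hence $s_k(\A)\ge m_k(\A)$, and equality implies $(*_{k+1})$.

Suppose next that $k=\ell-1$. Then $\A$ is tame and locally free, and Lemma \ref{local} gives $s_k(\A)-m_k(\A)=\nu(\A)/2$. By Lemma \ref{sign} this is nonnegative, and it vanishes only if $\A$ is free.

Thus (4) implies (1), and the first failure of (4) is a strict inequality $s_k>m_k$. When $\A$ is free, the $d_i$ in (2) are the exponents by Terao's factorization theorem.
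\end{proof}

\begin{example}
Let $\A$ be defined by $x_1(x_1^2-x_2^2)(x_1^2-2x_2^2)(x_2-x_3)x_3=0$. It is not free, although $\pi(\A;t)=(1+t)(1+3t)^2$. By \cite[Example 3.6]{AMMN},
$$
\Psi(\A;x,1)=1+3x+5x^2+6x^3+6x^4+6x^5+4x^6+x^7 .
$$
We have $h_1=[7]$. The identity $\Psi(\A;x,-x)=0$ of \cite[Proposition 5.2]{AMMN} gives $h_2=[6]+xh_3$. Theorem \ref{tame} then yields
$$
h_2=1+2x+3x^2+3x^3+3x^4+3x^5 .
$$
So $s_2=44$, while $m_2=(5\cdot15+9)/2=42$. A free arrangement with the same Poincar\'e polynomial has $h_2=1+2x+3x^2+4x^3+3x^4+2x^5$ and $s_2=42$.
\end{example}

\section{Questions and problems}

We do not settle Terao's conjecture that freeness depends only on the intersection lattice. Tsujie \cite{Ts} has disproved it over $\mathbb{F}_{121}$. Over $\CC$ it is open, and it holds for arrangements of at most seventeen lines \cite{MSS}. By Theorem \ref{free}, the complex case is equivalent to a positive answer to the following question.

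\begin{question}
Is the condition ``$s_k(\A)=m_k(\A)$ for $2\le k\le\ell-1$'' determined by the intersection lattice?
\end{question}

Our proof gives the inequality $s_k\ge m_k$ only up to the first $k$ at which it is strict.

\begin{question}
Does $s_k(\A)\ge m_k(\A)$ hold for all $\A$ and all $k$?
\end{question}

If it does, then (\ref{derivative}) at $t=1$ and Theorem \ref{free} show that an arbitrary arrangement is free as soon as the one-variable polynomial $\Phi(\A;x,1)$ is palindromic.

Finally, Theorem \ref{tame} shows that the moment filtration does not account for $\Psi$ outside the tame case.

\begin{question}
What is the topological meaning of $\Phi(\A;x,t)-\Psi(\A;x,t)$ when $\A$ is not tame?
\end{question}

\end{document}
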